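\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\UE}{\mathcal{UE}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Star}{{\sf S}}
\newcommand{\ZZ}{{\sf Z}}
\newcommand{\dTh}{d_{\rm Th}}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{corb}{Corollary B}
\newtheorem*{lemc}{Lemma C}
\newtheorem*{lemd}{Lemma D}

\begin{document}

\title{Stars at infinity from twist paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Duchin--Fisher theorem that stars in the Thurston boundary of Teichm\"uller space contain zero-sets. The proof twists along one simple closed curve at a time and stops in the thick part.
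\end{abstract}

\maketitle

\section{Introduction}

A boundary at infinity is most useful when it reflects the metric of the space inside. Karlsson \cite{Karlsson} measured how well it does so by attaching to each boundary point its \emph{star}, the set of boundary points that halfspaces fail to separate from it. In hyperbolic space every star is a point, while in Euclidean space stars are hemispheres.

For the Teichm\"uller space $\T$ of a surface $S$ of finite type, the question of computing stars links two different geometries. The Teichm\"uller metric is conformal in nature, whereas the Thurston boundary $\PMF$ is defined by hyperbolic lengths. Karlsson conjectured that the star $\Star(F)$ of a foliation equals its \emph{zero-set}
$$\ZZ(F)=\{G\in\PMF : i(F,G)=0\},$$
and he proved $\Star(F)\subseteq\ZZ(F)$ for minimal $F$. Duchin and Fisher \cite{DF} established the other inclusion for all foliations. This is the theorem reproved here.

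\begin{thma}[Stars contain zero-sets]
$\ZZ(F)\subseteq\Star(F)$ for every $F\in\PMF$.
\end{thma}

As they observed, it identifies the points with trivial star as the uniquely ergodic foliations $\UE$.

\begin{corb}
If $\dim\T>2$, then $\Star(F)=\{F\}$ if and only if $F\in\UE$.
\end{corb}

The argument in \cite{DF} first handles disjoint multicurves, using Minsky's product regions theorem \cite{Minsky}. It then splits general foliations into components and approximates both of them by weightings of the same multicurves, using a theorem of Lenzhen and Masur \cite{LM}. A semicontinuity lemma passes to the limit. Jyothis and Tao \cite{JT} recently proved more: $\Star(F)$ consists of all $G$ that do not jointly fill with $F$, so Karlsson's conjecture is false. They treat multicurves by pinching and Dehn twisting and reach general foliations by approximation, again quoting the Lenzhen--Masur theorem.

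The proof below needs no product regions, simultaneous approximation, or decomposition of foliations, and it treats all pairs $F,G$ alike. We approximate $F$ and $G$ \emph{independently} by weighted simple closed curves, which are allowed to cross, and twist the basepoint along each of them for the same long time $t$. If both resulting surfaces are thick, then they are at distance $\log t+O(1)$ from the basepoint and at most $\log t+O(1)$ from each other. That is what star membership requires.

Two lemmas about twisting make this work. Lemma C is a triangle inequality for lengths along a twist path, and Lemma D deduces from it that the path is thick most of the time. Both are proved in full, though neither statement is new. Lemma C is a special case of a standard estimate for earthquakes; see \cite{Nielsen,BKS}. Lemma D is a weak form of the nondivergence theorem of Minsky and Weiss \cite{MW}, and its proof follows their strategy of comparing the times when a curve is very short with the times when it is moderately short. The contribution of this note is to derive Theorem A from these two facts.

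\section{Background and basic estimates}

Let $S$ be a connected oriented surface of genus $g$ with $p$ punctures, where $N:=3g-3+p\ge1$. A \emph{curve} is the isotopy class of an essential, nonperipheral simple closed curve, and a \emph{weighted curve} is a positive multiple of a curve in the space $\MF$ of measured foliations. We write $d$ for the Teichm\"uller metric, and $\ell_x$ and $\Ext_x$ for hyperbolic and extremal length on $x\in\T$. A point $x$ is \emph{$\epsilon$-thick} if $\ell_x(\gamma)\ge\epsilon$ for all curves $\gamma$. We use the same letter for a nonzero foliation and its projective class.

Fix a basepoint $x_0\in\T$. For $V\subseteq\overline\T=\T\cup\PMF$ and $C\ge0$, Karlsson's halfspaces and stars are
$$H(V,C)=\{z\in\T: d(z,V\cap\T)\le d(z,x_0)+C\},\qquad
\Star(F)=\overline{\bigcup_{C\ge0}\ \bigcap_{V}\ \overline{H(V,C)}},$$
where $V$ runs over the neighborhoods of $F$ and closures are taken in $\overline\T$.

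The proof of Theorem A takes only the following classical facts as given.

\begin{enumerate}
\item[(F1)] (Thurston; see \cite{FLP,Thurston}.) Weighted curves are dense in $\MF$, and $\PMF$ is compact. Intersection number and hyperbolic length extend continuously to $\MF\times\MF$ and $\T\times\MF$, homogeneously in each foliation. If $F\ne0$, then $\ell_x(F)>0$ and $i(F,\gamma)>0$ for some curve $\gamma$; moreover $x_n\to F$ in $\overline\T$ whenever there are $t_n\to\infty$ with $\ell_{x_n}(\gamma)/t_n\to i(F,\gamma)$ for every curve $\gamma$.
\item[(F2)] (Kerckhoff \cite{Kerckhoff}.) The function $\sqrt{\Ext}$ extends continuously and homogeneously to $\T\times\MF$, is positive on nonzero foliations, and satisfies
$$d(x,y)=\log\sup_\gamma\sqrt{\Ext_y(\gamma)/\Ext_x(\gamma)},$$
with the supremum taken over curves.
\item[(F3)] (Collar lemma \cite{Buser}.) There is $\delta_0>0$ such that on any $x\in\T$ the curves shorter than $\delta_0$ are pairwise disjoint. In particular there are at most $N$ of them.
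\item[(F4)] (Mumford compactness \cite{Mumford,Bers}.) The set of $\epsilon$-thick points is compact modulo the mapping class group.
\end{enumerate}

In the thick part, these facts let us estimate everything by hyperbolic lengths. The next lemma is well known; compare Choi and Rafi \cite{CR}.

\begin{lemma}[Thick estimates]\label{thick}
For each $\epsilon>0$ there is $K$ such that, for all $\epsilon$-thick $x,y$ and all weighted curves $\lambda,\mu$,
$$\text{(a)}\quad i(\lambda,\mu)\le K\,\ell_x(\lambda)\,\ell_x(\mu),\qquad\qquad
\text{(b)}\quad \Bigl|\,d(x,y)-\log\sup_\gamma\frac{\ell_y(\gamma)}{\ell_x(\gamma)}\Bigr|\le K.$$
\end{lemma}

\begin{proof}
The functions $i(F,G)/(\ell_x(F)\ell_x(G))$ and $\log\bigl(\sqrt{\Ext_x(F)}/\ell_x(F)\bigr)$ are continuous on $\T\times\PMF\times\PMF$ and invariant under the mapping class group. By (F4), they are bounded as $x$ ranges over the $\epsilon$-thick points. The first bound is (a), and the second turns Kerckhoff's formula into (b).
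\end{proof}

\section{Twist paths}

Let $\lambda=w\alpha$ be a weighted curve. For $t\ge0$, let $E_\lambda(t)\in\T$ be the Fenchel--Nielsen twist of $x_0$ obtained by cutting along the geodesic $\alpha$ and regluing with a shift of length $wt$ to the left. In this section $\ell_t$ denotes length on $E_\lambda(t)$.

\subsection{Lengths along a twist path}

\begin{lemc}[Twist inequality]
For every curve $\gamma$ and all $s,t\ge0$,
$$|\ell_t(\gamma)-\ell_s(\gamma)|\ \le\ |t-s|\,i(\lambda,\gamma)\ \le\ \ell_t(\gamma)+\ell_s(\gamma).$$
By homogeneity, the same holds for weighted curves $\gamma$.
\end{lemc}

\begin{proof}
Assume $s<t$, and put $\tau=w(t-s)$ and $k=i(\alpha,\gamma)$, so that the middle term is $k\tau$. If $k=0$, twisting does not change the length of $\gamma$, so assume $k>0$.

On $E_\lambda(s)$, the geodesic $\alpha$ cuts the geodesic $\gamma$ into $k$ arcs. On $E_\lambda(t)$, the class $\gamma$ is represented by a \emph{staircase}: follow one of these arcs, turn left and run along $\alpha$ for distance $\tau$, follow the next arc, and so on. Hence $\ell_t(\gamma)\le\ell_s(\gamma)+k\tau$. Undoing the twist gives the same bound with $s$ and $t$ exchanged, which proves the first inequality.

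For the second, lift the staircase to the universal cover $\mathbb H^2$ of $E_\lambda(t)$. It runs along successive lifts $A_j$ of $\alpha$, for $j\in\mathbb Z$, each separating the previous one from the next. The deck transformation for $\gamma$ sends $A_j$ to $A_{j+k}$, so its axis crosses the $A_j$ in order, at points $p_j$. Parametrize $A_j$ by arclength, starting at $p_j$, in the direction the staircase travels. The staircase then arrives at a point $q_j=A_j(u_j)$ and leaves from $q_j'=A_j(u_j+\tau)$, where $u_{j+k}=u_j$.

Distinct lifts of $\alpha$ are a positive distance apart, so some geodesic line is perpendicular to both $A_j$ and $A_{j+1}$. Let $h$ be the signed distance to this line, a $1$-Lipschitz function. Since the staircase always turns left onto $\alpha$, we can choose the sign so that $h$ increases at unit speed along both $A_j$ and $A_{j+1}$. Therefore
$$u_j+\tau-u_{j+1}=\bigl(h(q_j')-h(p_j)\bigr)-\bigl(h(q_{j+1})-h(p_{j+1})\bigr)
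\le d_{\mathbb H^2}(q_j',q_{j+1})+d_{\mathbb H^2}(p_j,p_{j+1}).$$
Summing over $j=1,\dots,k$ gives $k\tau\le\ell_s(\gamma)+\ell_t(\gamma)$.
\end{proof}

\subsection{Thick times}

Lemma C says that a curve can be very short only briefly, and that it must be fairly short for much longer. This leaves little time for the path to be thin.

\begin{lemd}[Most times are thick]
There is $\epsilon>0$, depending only on $x_0$, such that for every weighted curve $\lambda$ and every $T>0$, the set of $t\in[0,T]$ for which $E_\lambda(t)$ is not $\epsilon$-thick has measure at most $T/5$. The point $x_0$ is itself $\epsilon$-thick.
\end{lemd}

\begin{proof}
Choose $0<\delta\le\delta_0$ so that $x_0$ is $\delta$-thick, and let $\epsilon=\delta/(10N+1)$. For each curve $\gamma$, set
$$J_\gamma=\{t\in[0,T]:\ell_t(\gamma)<\epsilon\},\qquad I_\gamma=\{t\in[0,T]:\ell_t(\gamma)<\delta\}.$$
Suppose $J_\gamma$ contains a point $s$, and put $a=i(\lambda,\gamma)$. By the first inequality of Lemma C, the function $t\mapsto\ell_t(\gamma)$ is $a$-Lipschitz. Since $\ell_0(\gamma)\ge\delta$, we get $as>\delta-\epsilon=10N\epsilon$. So $a>0$, and $I_\gamma$ contains the interval $[s-10N\epsilon/a,\ s]$. By the second inequality, any two points of $J_\gamma$ are within $2\epsilon/a$ of each other. Thus $|J_\gamma|\le|I_\gamma|/(5N)$, a bound that also holds when $J_\gamma$ is empty.

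By (F3), each $t$ lies in at most $N$ of the sets $I_\gamma$. Hence
\[\Bigl|\bigcup_\gamma J_\gamma\Bigr|\le\frac1{5N}\sum_\gamma|I_\gamma|\le\frac T5.\qedhere\]
\end{proof}

\section{Teichm\"uller stars}

Fix $\epsilon$ as in Lemma D and the corresponding $K$ from Lemma~\ref{thick}.

\begin{proposition}[Thick sequences]\label{main}
If $F,G\in\MF$ are nonzero and $i(F,G)=0$, then there are $\epsilon$-thick sequences $x_n\to F$ and $y_n\to G$ and a constant $C\ge0$ such that, for all large $n$,
\begin{equation}\label{goal}
d(x_n,y_n)\le d(x_0,y_n)+C.\tag{$\star$}
\end{equation}
\end{proposition}

\begin{proof}
Choose weighted curves $\lambda_n\to F$ and $\mu_n\to G$ in $\MF$. Then $i(\lambda_n,\mu_n)\to0$, so after passing to a subsequence we have $i(\lambda_n,\mu_n)\le1/n$. Apply Lemma D to both curves with $T=2n$. The two exceptional sets have total measure at most $4n/5$, so there is $t_n\in[n,2n]$ for which both
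$$x_n=E_{\lambda_n}(t_n)\qquad\text{and}\qquad y_n=E_{\mu_n}(t_n)$$
are $\epsilon$-thick.

\emph{The limits.} For every curve $\gamma$, Lemma C gives
$$|\ell_{x_n}(\gamma)-t_n\,i(\lambda_n,\gamma)|\le\ell_{x_0}(\gamma),\qquad
|\ell_{y_n}(\gamma)-t_n\,i(\mu_n,\gamma)|\le\ell_{x_0}(\gamma).$$
So $\ell_{x_n}(\gamma)/t_n\to i(F,\gamma)$ and $\ell_{y_n}(\gamma)/t_n\to i(G,\gamma)$, and hence $x_n\to F$ and $y_n\to G$. Taking one curve $\gamma$ with $i(G,\gamma)>0$ in Lemma~\ref{thick}(b), we also obtain
\begin{equation}\label{lower}
d(x_0,y_n)\ge\log t_n-O(1).
\end{equation}

\emph{The distance between the sequences.} By Lemma C,
$$\ell_{x_n}(\lambda_n)=\ell_{x_0}(\lambda_n),\qquad
\ell_{x_n}(\mu_n)\le\ell_{x_0}(\mu_n)+t_n\,i(\lambda_n,\mu_n)\le\ell_{x_0}(\mu_n)+2.$$
Since $\lambda_n$ and $\mu_n$ converge, there is $L$ with $\ell_{x_n}(\lambda_n)+\ell_{x_n}(\mu_n)\le L$ for all $n$. Now travel from $x_n$ back to $x_0$ and out to $y_n$, applying Lemma C to each leg, and then use Lemma~\ref{thick}(a) at $x_n$. For every curve $\gamma$ this gives
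$$\ell_{y_n}(\gamma)\ \le\ \ell_{x_n}(\gamma)+t_n\,i(\lambda_n,\gamma)+t_n\,i(\mu_n,\gamma)\ \le\ (1+KLt_n)\,\ell_{x_n}(\gamma).$$
By Lemma~\ref{thick}(b),
\begin{equation}\label{upper}
d(x_n,y_n)\le\log t_n+O(1).
\end{equation}
The error terms in \eqref{lower} and \eqref{upper} are independent of $n$, so \eqref{goal} follows.
\end{proof}

The passage from sequences to stars is the easy direction of the sequence criterion of \cite{JK,DF}.

\begin{proof}[Proof of Theorem A]
Given $G\in\ZZ(F)$, take $x_n$, $y_n$ and $C$ from Proposition~\ref{main}. Let $V$ be any neighborhood of $F$. For large $n$ we have $x_n\in V$, and then $y_n\in H(V,C)$ by \eqref{goal}. Thus $G\in\overline{H(V,C)}$. Since $C$ does not depend on $V$, we conclude that $G\in\Star(F)$.
\end{proof}

\begin{proof}[Proof of Corollary B]
We argue as in \cite{DF}. When $\dim\T>2$, the equality $\ZZ(F)=\{F\}$ holds exactly for $F\in\UE$. So Theorem A shows that every other foliation has a nontrivial star. For the converse, uniquely ergodic foliations are minimal, and $\Star(F)\subseteq\ZZ(F)$ for minimal $F$ by \cite[Theorem 44]{Karlsson} (see \cite{JT} for punctured surfaces).
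\end{proof}

\section{What the thick part sees}

The argument above does not recover the stronger results of \cite{JT}, which allow $C=0$ in the definition of the star and find points of $\Star(F)$ outside $\ZZ(F)$. Those additional points are in fact out of reach of thick sequences. By Lemma~\ref{thick}(b), sequences $x_n\to F$ and $y_n\to G$ in a fixed thick part that satisfy \eqref{goal} also satisfy it, with a larger constant, for Thurston's metric $\dTh(x,y)=\log\sup_\gamma\ell_y(\gamma)/\ell_x(\gamma)$. Stars for that metric equal zero-sets, as shown by Liu and Shi for closed surfaces and by Jyothis and Tao in general (see \cite{JT}), so $i(F,G)=0$. Together with Proposition~\ref{main}, this says that $\ZZ(F)$ is exactly the part of $\Star(F)$ that can be detected by thick sequences satisfying \eqref{goal}.

\end{document}
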